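\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\d}{\mathrm d}
\newcommand{\g}{\gamma}
\newcommand{\bg}{\bar\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\old}{\mathsf{old}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{The limit law of distances and the critical line in the spatial preferential attachment model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study typical distances in the degree-driven spatial preferential attachment model of Jacob and M\"orters, with attachment slope $\g$ and profile exponent $\delta$. For $\g>\delta/(1+\delta)$, Hirsch and M\"onch gave a doubly-logarithmic upper bound and conjectured that it is sharp. We prove the conjecture, show that the fluctuations are bounded, and identify the asymptotic law of the distance in total variation. On the critical line $\g=\delta/(1+\delta)$, we show that the network is robust and that typical distances are $(2\g+o(1))\log n/\log\log n$. Below this line they are at least logarithmic.
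\end{abstract}

\maketitle

\section{Introduction}

Preferential attachment explains power-law degrees by a simple growth rule \cite{BA}. The \emph{spatial preferential attachment model (S-PAM)} of Jacob and M\"orters \cite{JM15,JM17} adds a preference for short edges, and thereby produces clustering as well. Its large-scale behaviour depends on the slope $\g\in(0,1)$ of the attachment rule and on the decay exponent $\delta>1$ of the connection probability, mainly through the ratio
\[
a=\frac{\g}{\delta(1-\g)}.
\]
The network is robust under percolation if $a>1$ \cite{JM17}. Gracar and M\"onch \cite{GM} recently proved that it is not robust if $a<1$, and left the line $a=1$ unresolved.

For $a>1$, Hirsch and M\"onch \cite[Theorem 2.1]{HM} bounded the typical distance in the giant component by $(4+o(1))\log\log n/\log a$, and conjectured a matching lower bound. Gracar, Grauer and M\"orters \cite{GGM} established these first-order asymptotics for a class of graphs that contains the age-dependent random connection model, where degrees are replaced by a deterministic function of age. They assume a product bound on edge probabilities conditionally on the vertex set, and they note that lower bounds for the S-PAM itself are not known.

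Our first result determines the distance in the S-PAM for $a>1$ exactly, with probability tending to one. It is an explicit function of $\log n$ and of the growth rates of the neighbourhoods of the two endpoints. In particular, the conjecture of \cite{HM} holds with a bounded error. A limit law of this kind is known for the configuration model \cite{HHZ}. For non-spatial preferential attachment, see \cite{DHH,DMM12} for the leading order and \cite{JK} for tightness.

Our second result concerns the line $a=1$. For affine attachment rules and power-law profiles we prove robustness, and we find the typical distance including its constant. As $\delta\downarrow1$, the formula turns into the value $\log n/\log\log n$ known from critical non-spatial models \cite{BR,DMM17}. For $a<1$ the same method gives a logarithmic lower bound.

Several tools come from earlier work. We use truncated first moments as in \cite{DMM12,GGM}, and the decomposition of a path along its skeleton from \cite{GLM}. That degrees decorrelate in the absence of common children is the idea behind the quick paths of \cite{JM17}, for which \cite{GM} proves a pointwise product bound. Lemma \ref{lem:spread} is a variant of that bound for geodesics. Chains of ever older hubs appear in \cite{JM17,HM}. The additional ingredients are longer links between hubs, which gain an arbitrary power of a logarithm, first-moment bounds that follow the random growth rates, and a proof that these rates have no atoms.

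Section \ref{sec:model} defines the model and states the results. Section \ref{sec:ultra} proves the limit law, and Section \ref{sec:crit} treats $a\le1$. Open problems are collected in Section \ref{sec:open}. The appendix contains estimates for single degrees and the local coupling.

\section{Model definition and main results}\label{sec:model}

\subsection{Definition}
Let $\T_n$ be the $d$-dimensional torus of volume $n$, and let $\T_\infty=\R^d$. The vertices form a Poisson process $X$ of intensity one on $\T_n\times(0,1]$. A vertex $x$ has a position and a \emph{birth time} $s_x$. We call $h_x=\log(1/s_x)$ its \emph{height}, so that higher means older, and we write $|x-y|$ for the distance between positions.

Let $f(k)=\g k+\g'$ with $\g\in(0,1)$ and $\g'>0$, and put $\bg=1-\g$. The profile $\varphi:[0,\infty)\to(0,1]$ is non-increasing and satisfies, for some $\delta>1$ and $c,C>0$,
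\begin{equation}\label{eq:profile}
c\,(1\wedge r^{-\delta})\le\varphi(r)\le C\,(1\wedge r^{-\delta}),\qquad \int_{\R^d}\varphi(|z|^d)\,\d z=1 .
\end{equation}
This covers the profiles $\min\{\kappa r^{-\delta},1\}$ of \cite{HM}. The normalisation is that of \cite{JM17,GM}, and it makes $\g$ the growth exponent of the degrees. In \cite{HM} it is written in its form for $d=1$.

Pairs of vertices carry independent uniform marks $V_{x,y}\in[0,1]$. A vertex $y$ is joined to an older vertex $x$, and is then called a \emph{child} of $x$, if
\begin{equation}\label{eq:rule}
V_{x,y}\le\varphi\Big(\frac{s_y|x-y|^d}{f(Z_x(s_y-))}\Big).
\end{equation}
Here $Z_x(t)$ counts the children of $x$ born up to time $t$. We denote the resulting graph by $G_n$ and its graph distance by $\dist_n$. For $n<\infty$, let $C_n$ be the component of the oldest vertex. We root $G_\infty$ at a vertex $o$ added at the origin with a uniform birth time, and we let $\theta$ be the probability that the component of $o$ is infinite.

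\subsection{Typical distances in the ultra-small regime}
Let $M_j(x)$ be the largest height of a vertex within graph distance $j$ of $x$. A \emph{scale} is a positive non-decreasing sequence $\zeta=(\zeta_i)_{i\in\Z}$ with $\zeta_{i+2}=a\zeta_i$. For $x,y,L>0$ and scales $\zeta,\zeta'$ put
\[
\Gamma(x,y)=\g\,(x\wedge y)+\bg\,\min\{x\vee y,\ a(x\wedge y)\},\qquad
D_{\zeta,\zeta'}(L)=\min\{i+j:\ \Gamma(\zeta_i,\zeta'_j)>L\}.
\]
The minimum over $i,j\in\Z$ exists because $x\wedge y\le\Gamma(x,y)\le a(x\wedge y)$.

\begin{theorem}[Limit law for $\g>\delta/(1+\delta)$]\label{thm:main}
Let $a>1$.
\begin{enumerate}
\item In $G_\infty$, the limits $\xi_i=\lim_{r\to\infty}a^{-r}M_{2r+i}(o)$, $i\in\Z$, exist almost surely. They form a scale if the component of $o$ is infinite, and they vanish otherwise. No $\xi_i$ has an atom in $(0,\infty)$.
\item Let $\xi,\xi'$ be independent copies of this sequence, conditioned to be positive. Let $Y,Y'$ be independent uniform vertices of $C_n$. Then
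\[
\lim_{n\to\infty}\sum_{k\in\Z}\big|\P(\dist_n(Y,Y')=k)-\P(D_{\xi,\xi'}(\log n)=k)\big|=0 .
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:tight}
In the setting of Theorem \ref{thm:main}, the random variables
\[
\dist_n(Y,Y')-\frac{4\log\log n}{\log a}
\]
are tight as $n\to\infty$. Along every sequence for which the fractional part of $\log\log n/\log a$ tends to some $t$, the variables $\dist_n(Y,Y')-4\lfloor\log\log n/\log a\rfloor$ converge in distribution to $D_{\xi,\xi'}(a^t)$.
\end{corollary}

The following heuristic explains the formula. A vertex of height $u$ has about $e^{\g u}$ children. Each of them attaches to a given vertex of height $u'>u$ at distance $v^{1/d}$ with probability about $(e^{\g u'}/v)^\delta$. The nearest vertex of height $u'$ has $v\approx e^{u'}$, so two hops multiply the height by $a$. The searches from $Y$ and $Y'$ meet once this mechanism bridges $v=n$, that is, once $\g u'+\bg au>\log n$.

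\subsection{Typical distances on and below the critical line}
The S-PAM is \emph{robust} if the following holds for every $q\in(0,1]$. When the vertices of $G_n$ are retained independently with probability $q$, a component with at least $c(q)n$ vertices remains with high probability, where $c(q)>0$.

\begin{theorem}[The line $\g=\delta/(1+\delta)$]\label{thm:crit}
Let $a=1$. Then the S-PAM is robust, and $\#C_n/n\to\theta>0$ in probability. For independent uniform vertices $Y,Y'$ of $C_n$, with high probability,
\[
\dist_n(Y,Y')=\big(2\g+o(1)\big)\frac{\log n}{\log\log n}.
\]
\end{theorem}

Here a vertex of height $u$ has about $u^{k-1}e^{\g u}$ descendants within $k$ generations. Using all of them raises the height by about $\g^{-1}(k-1)\log u$ in $k+1$ hops, and the constant arises as $k\to\infty$.

\begin{theorem}[Distances for $\g<\delta/(1+\delta)$]\label{thm:sub}
Let $a<1$. There is $c>0$ such that independent uniform vertices $Y,Y'$ of $G_n$ satisfy $\dist_n(Y,Y')\ge c\log n$ with high probability.
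\end{theorem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:ultra}

Section \ref{sec:main} reduces the theorem to four propositions. Section \ref{sec:skel} develops first-moment bounds valid for all $a$, and Sections \ref{sec:core}--\ref{sec:atoms} prove the propositions.

We write $L=\log n$, and $c,C$ denote positive constants that may change from line to line. Under $\P_{x_0,\dots,x_m}$, the points $x_0,\dots,x_m$ are added to $X$, and the remaining vertices are called \emph{Poisson points}. Integrals over a vertex refer to Lebesgue measure for its position and to $e^{-h}\d h$ for its height. We use the multivariate Mecke formula \cite[Theorem 4.4]{LP} throughout.

Two facts follow from \eqref{eq:rule} by induction over the children of a vertex. First, the model is \emph{monotone}: building it from fewer vertices, with the same marks, gives a subgraph. Second, the children of $x$ depend only on the younger vertices and the marks $V_{x,\cdot}$, and they do not change if we delete other vertices that are not children of $x$.

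\subsection{The main argument}\label{sec:main}
Choosing two uniform vertices of $G_n$ is equivalent, up to $o(1)$ in total variation, to adding two independent uniform points to $X$. From now on, $Y,Y'$ denote such added points. The balls of radius $(n/L)^{1/d}$ around them are disjoint with high probability. We fill these balls with the points and internal marks of two independent copies $(G_\infty,o)$ and $(G'_\infty,o')$. Everything else, including the marks between the two balls, is sampled afresh. By Lemma \ref{lem:local}, for each fixed $K$ the $K$-neighbourhoods of $Y,Y'$ agree with those of $o,o'$ with high probability. The following statements refer to this coupling.

\begin{proposition}[Giant component]\label{prop:giant}
Let $a\ge1$. Then $\theta>0$ and $\#C_n/n\to\theta$ in probability. With high probability, $Y\in C_n$ if and only if the component of $o$ is infinite. The same holds after percolation with any $q\in(0,1]$, with $C_n$ and $\theta$ defined for the percolated graphs.
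\end{proposition}

\begin{proposition}[Growth rates]\label{prop:growth}
Let $a>1$. Almost surely, the limits $\xi_i$ exist and are finite, and they are positive if and only if the component of $o$ is infinite.
\end{proposition}

\begin{proposition}[Two-sided bound]\label{prop:sandwich}
Let $a>1$ and $\e\in(0,1)$, and let $\xi,\xi'$ be the growth rates of $o,o'$. With high probability, if both are positive, then
\[
D_{\xi,\xi'}((1-\e)L)\le\dist_n(Y,Y')\le D_{\xi,\xi'}((1+\e)L).
\]
\end{proposition}

\begin{proposition}[No atoms]\label{prop:atoms}
Let $a>1$. No $\xi_i$ has an atom in $(0,\infty)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:tight}]
Part (1) is Propositions \ref{prop:growth} and \ref{prop:atoms}. By Proposition \ref{prop:giant}, sampling from $C_n$ is equivalent, up to $o(1)$ in total variation, to conditioning on $\xi,\xi'>0$. We do so and write $D=D_{\xi,\xi'}$.

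Fix $t>0$. The function $D$ can jump at $t$ only if $\Gamma(\xi_i,\xi'_j)=t$ for some $i,j$. The level set $\{\Gamma=t\}$ lies in a finite union of lines, and $\xi_i,\xi'_j$ are independent and atomless, so this has probability zero. Hence $D$ is continuous in probability, uniformly on compact subsets of $(0,\infty)$. Since $D(at)=D(t)+4$,
\[
\lim_{\e\to0}\ \sup_{t>0}\ \P\big(D((1-\e)t)\ne D((1+\e)t)\big)=0 .
\]
Proposition \ref{prop:sandwich} now gives $\dist_n(Y,Y')=D(L)$ with high probability. The corollary follows from the identity $D(at)=D(t)+4$ and continuity in probability.
\end{proof}

\subsection{Geodesics and skeletons}\label{sec:skel}
Here $a$ is arbitrary, and all bounds are uniform in $n\le\infty$. Put
\[
p(x,y)=1\wedge\Big(\frac{e^{\g(h_x\vee h_y)+\bg(h_x\wedge h_y)}}{|x-y|^d}\Big)^\delta .
\]
For a counting process $Z$ on $[s,1]$, let $W(Z)=1\vee\sup_t f(Z(t))(s/t)^\g$. If $s=s_x<s_y$, then
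\begin{equation}\label{eq:edge}
\varphi\Big(\frac{s_y|x-y|^d}{f(Z(s_y-))}\Big)\le C\,W(Z)^\delta p(x,y).
\end{equation}
We also need the spatial integrals
\begin{equation}\label{eq:int}
\int_{\T_n}1\wedge\Big(\frac v{|z|^d}\Big)^\delta\d z\le Cv,\qquad
\int_{|z|^d>v'}\Big(\frac v{|z|^d}\Big)^\delta\d z\le Cv\Big(\frac v{v'}\Big)^{\delta-1}.
\end{equation}
Fix $\vartheta\in(1/\delta,1)$. Call $(x_0,\dots,x_m)$ \emph{spread} if $\dist_n(x_i,x_j)\ge|i-j|$ for all $i,j$. Every subsequence of a geodesic is spread.

\begin{lemma}[Decorrelation]\label{lem:spread}
There is $C_0\ge1$ with the following property. Let $m\ge1$, let $x_0,\dots,x_m$ have distinct heights, let $I\subset\{1,\dots,m\}$, and let $B$ be an event that does not depend on the marks $V_{x_i,x_j}$. Then, under $\P_{x_0,\dots,x_m}$,
\[
\P\big(B,\ (x_i)\text{ is spread},\ x_{i-1}\sim x_i\text{ for }i\in I\big)\le C_0^m\,\P(B)^\vartheta\prod_{i\in I}p(x_{i-1},x_i).
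\]
\end{lemma}

\begin{proof}
In a spread sequence only consecutive points can be adjacent. At the cost of a factor $2^m$, fix the set $I'\supset I$ of all $i$ with $x_{i-1}\sim x_i$. Let $\tilde Z_i$ be the in-degree process of $x_i$ when its children among the added points are prescribed by $I'$, while Poisson points attach by \eqref{eq:rule}. These processes do not depend on the marks $V_{x_i,x_j}$. For $r\in\{0,1,2\}$, let $Q_r$ be the event that no Poisson point is counted by two of the $\tilde Z_i$ with $i\equiv r\bmod3$.

On the event under consideration, $\tilde Z_i=Z_{x_i}$ for all $i$. All three $Q_r$ occur, since vertices at distance at least three have no common child. We integrate out the marks of the edges in $I$ using \eqref{eq:edge}. This gives $C^m\prod_{i\in I}p(x_{i-1},x_i)$ times
\[
\E\Big[\one_{B\cap Q_0\cap Q_1\cap Q_2}\prod_iW(\tilde Z_i)^{2\delta}\Big]
\le\P(B)^\vartheta\prod_{r=0}^2\E\Big[\one_{Q_r}\prod_{i\equiv r}W(\tilde Z_i)^{\frac{6\delta}{1-\vartheta}}\Big]^{\frac{1-\vartheta}3},
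\]
where we used H\"older's inequality.

Kill the Markov jump process $(\tilde Z_i)_{i\equiv r}$ at its first simultaneous jump. Apart from at most two prescribed jumps, coordinate $i$ jumps alone at rate at most $f(\tilde Z_i(t))/t$. We can therefore obtain these solitary jumps by thinning the jumps of \emph{independent} birth processes $\hat Z_i$, which start from $2$ at time $s_{x_i}$ and have rate $f(\hat Z_i(t))/t$. Then $\tilde Z_i\le\hat Z_i$ until the killing, and there is no killing on $Q_r$. By independence and Lemma \ref{lem:yule}, each expectation on the right is at most $C^{m+1}$.
\end{proof}

A path is \emph{low} if its interior vertices are lower than both endpoints. Define $F_1=p$ and
\begin{equation}\label{eq:F}
F_k(x,y)=1\wedge C_0\sum_{j=1}^{k-1}\int_{h_z<h_x\wedge h_y}F_j(x,z)F_{k-j}(z,y)\,\d z,\qquad k\ge2 .
\end{equation}
We also set $F_*=1$, where the symbol $*$ stands for a piece of path on which nothing is imposed.

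\begin{lemma}[Contraction]\label{lem:contract}
Let $y_0,\dots,y_r$ have distinct heights, let $k_1,\dots,k_r\in\{*,1,2,\dots\}$, and let $B$ be an event that does not depend on the marks $V_{y_i,y_j}$. Consider geodesics that visit $y_0,\dots,y_r$ in this order and satisfy:
\begin{enumerate}
\item if $k_l\ne*$, the piece from $y_{l-1}$ to $y_l$ is low and has length $k_l$;
\item $B$ occurs after deleting any set of interior vertices of the pieces with $k_l\ne*$.
\end{enumerate}
Under $\P_{y_0,\dots,y_r}$, such a geodesic exists with probability at most $C_0^r\,\P(B)^\vartheta\prod_{l}F_{k_l}(y_{l-1},y_l)$.
\end{lemma}

\begin{proof}
Process each low piece, with endpoints $x,y$ and length $k$, as follows. If $k=1$, record its edge. If $k\ge2$ and $F_k(x,y)=1$, do nothing. Otherwise record its highest interior vertex $z$, and process the two low pieces into which $z$ splits it.

Together with the $y_l$, the recorded vertices form a spread sequence, and $B$ occurs once the recorded vertices are deleted. Sum over the possible places of the recorded vertices within their pieces, and apply the Mecke formula and Lemma \ref{lem:spread}. Besides $C_0^r\P(B)^\vartheta$, we get a factor $C_0\,\d z$ for each recorded vertex and a factor $p$ for each recorded edge. Whether a piece is split depends only on its endpoints and its length. Hence, by \eqref{eq:F} and induction on $k$, a piece contributes $F_k(x,y)$ in total.
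\end{proof}

\begin{lemma}[Low connections]\label{lem:kernel}
Let $h=h_x\wedge h_y$ and $H=h_x\vee h_y$. Then
\[
F_k(x,y)\le1\wedge\Big(\frac{A_k(h)e^{\g H+\bg h}}{|x-y|^d}\Big)^\delta,\qquad
A_k(h)=\begin{cases}(C(1+h))^{(k-1)/\delta}e^{\bg(a-1)\lfloor k/2\rfloor h},&a\ge1,\\ C^{k-1},&a<1.\end{cases}
\]
If $a>1$ and $k=2$, the factor $1+h$ can be omitted.
\end{lemma}

\begin{proof}
Let $\eta=\g-\delta\bg=\delta\bg(a-1)$. Put $b_k(h)=(1+h)^{k-1}e^{\eta\lfloor k/2\rfloor h}$ if $\eta\ge0$, and $b_k=1$ otherwise. Write $P=(e^{\g H+\bg h}/|x-y|^d)^\delta$. We show by induction that $F_k\le c_kb_k(h)P$, where $c_1=1$ and $c_k=C_1\sum_{j<k}c_jc_{k-j}$ for a large constant $C_1$. This suffices, since the Catalan recursion gives $c_k\le(4C_1)^{k-1}$.

Assume that $h_x=h$, and let $z$ have height $u<h$. Where $|z-y|\ge|x-y|/2$, bound $F_{k-j}(z,y)$ by its power tail and integrate $F_j(x,z)$ by \eqref{eq:int}. Since $(c_jb_j)^{1/\delta}\le c_jb_j$, this region contributes at most
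\begin{equation}\label{eq:conv}
C\,c_jc_{k-j}\,P\int_0^hb_j(u)b_{k-j}(u)e^{\eta(h-u)}\,\d u .
\end{equation}
Elsewhere $|z-x|\ge|x-y|/2$. Exchanging the roles of the two factors gives the same bound multiplied by $e^{-\g(\delta-1)(H-h)}\le1$.

If $\eta<0$, the integral in \eqref{eq:conv} is at most $1/|\eta|$. If $\eta\ge0$, it is at most $b_k(h)$, because $\lfloor j/2\rfloor+\lfloor(k-j)/2\rfloor\le\lfloor k/2\rfloor$ and $\lfloor k/2\rfloor\ge1$. If $\eta>0$ and $k=2$, it is at most $e^{\eta h}/\eta$.
\end{proof}

The \emph{skeleton} of a path $(x_0,\dots,x_k)$ consists of the vertices that are higher than all earlier ones or higher than all later ones. Denote their indices by $0=i_0<\dots<i_r=k$ and their heights by $u_0,\dots,u_r$, and put $k_l=i_l-i_{l-1}$. The heights first increase and then decrease, and the pieces between consecutive skeleton vertices are low.

Fix the indices, apply the Mecke formula and Lemmas \ref{lem:contract} and \ref{lem:kernel}, and integrate the positions by \eqref{eq:int}. For geodesics from a given vertex of height $u_0$ that end in their highest vertex, the expected number of skeletons has density at most
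\begin{equation}\label{eq:one}
e^{\bg(u_0-u_r)}\prod_{l=1}^rCA_{k_l}(u_{l-1})\quad\text{with respect to }\d u_1\cdots\d u_r .
\end{equation}
For geodesics from $Y$ to $Y'$, the uniform position of $Y'$ gives a factor $1/n$, and the density is at most
\begin{equation}\label{eq:two}
\frac1n\,e^{(2\g-1)_+\max_lu_l}\prod_{l=1}^rCA_{k_l}(u_{l-1}\wedge u_l)\quad\text{with respect to }\d u_0\cdots\d u_r .
\end{equation}
Indeed, a skeleton vertex with one lower and one higher neighbour contributes $e^{(\g+\bg-1)u_l}=1$. An interior maximum contributes $e^{(2\g-1)u_l}$, and the endpoints in \eqref{eq:two} contribute at most $1$.

\subsection{Proof of Proposition \ref{prop:giant}}\label{sec:core}
In this subsection $a\ge1$, and vertices are retained with probability $q\in(0,1]$. Paths and components use retained vertices only, whereas in-degrees count all children. Constants may depend on $q$. They do not depend on the integer $k$ below unless this is indicated. We work in $\R^d$ until the final proof.

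Let $G^x$ be the graph built from $x$ and the younger vertices $z$ with $|z-x|^d\le e^{h_x}$. Let $S_k(x)$ be the set of vertices within $k$ hops of $x$ in $G^x$. With $Z^x$ denoting the in-degree process of $x$ in $G^x$, put
\[
w_x=\inf_{s_x\le t\le1}f(Z^x(t))(s_x/t)^\g .
\]
Lemma \ref{lem:lower} shows that $\P_x(w_x<\e)\le C\e^c$. Suppose that $w_x\ge\e$, and consider any graph built from a superset of the vertices of $G^x$. In this graph, a younger vertex $z$ is a child of $x$ as soon as
\begin{equation}\label{eq:suff}
V_{x,z}\le\varphi\big(|x-z|^d\,\e^{-1}e^{-\g h_x-\bg h_z}\big).
\end{equation}
Now select $x$ and a set $S$ of younger vertices with $|z-x|^d\le v$, without looking at the marks $V_{x,z}$, $z\in S$. By \eqref{eq:suff}, the conditional probability that $w_x\ge\e$ but $x$ has no child in $S$ is at most
\begin{equation}\label{eq:link}
\exp\Big(-c\sum_{z\in S}1\wedge\big(\e e^{\g h_x+\bg h_z}/v\big)^\delta\Big).
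\end{equation}

\begin{lemma}[Many descendants]\label{lem:rich}
For every $k\ge1$ there is $c_k>0$ such that, for a retained vertex $x$ of sufficiently large height $h$ and for $e^{-\g h/4}\le\e\le1$,
\[
\P_x\big(w_x\ge\e,\ \#S_k(x)<c_k\e h^{k-1}e^{\g h}\big)\le e^{-h}.
\]
\end{lemma}

\begin{proof}
If $w_x\ge\e$, then $x$ has at least $\e e^{\g h}/2$ children in $G^x$. So the case $k=1$ is Chernoff's bound. Assume the claim for $k$, and fix $\e_0\le1$ with $\P_z(w_z<\e_0)\le1/4$ for all $z$.

Put $v_i=\e e^{\g h+\bg i}$. For integers $i\in[h/4,h/2]$, the shells $\{v_{i-1}<|z-x|^d\le v_i\}$ are disjoint and lie in $\{|z-x|^d\le e^h\}$. Since $v_ie^{-i}\ge e^{\g h/4}$, the $i$th shell contains at least $c\e e^{\g(h-i)}$ disjoint balls of radius $2e^{(i+1)/d}$. For each ball, let $z$ be the oldest retained vertex with height in $[i,i+1]$ in the concentric ball of half the radius. Call the ball \emph{successful} if $z$ exists, $V_{x,z}\le\varphi(1)$, and $\#S_k(z)\ge c_k\e_0i^{k-1}e^{\g i}$.

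Given $z$, the younger vertices still form a Poisson process, and $G^z$ lies inside the ball. Hence the balls are successful independently, each with probability at least $c$. Except with probability $h\exp(-ce^{\g h/4})$, a fixed positive fraction of the balls in every shell is successful. If moreover $w_x\ge\e$, then by \eqref{eq:suff} each corresponding $z$ is a child of $x$ in $G^x$. The sets $S_k(z)$ are then disjoint subsets of $S_{k+1}(x)$, so
\[
\#S_{k+1}(x)\ge\sum_{h/4\le i\le h/2}c\e e^{\g(h-i)}\,c_k\e_0i^{k-1}e^{\g i}\ge c_{k+1}\e h^ke^{\g h}.\qedhere
\]
\end{proof}

For an integer $u$, let $\old(u)$ be the oldest retained Poisson point in $\{|z|^d\le e^u\}$. Given $k$, call $x$ a \emph{$(u,\la)$-hub} if
\[
|x|^d\le e^u,\qquad|h_x-u|\le\la,\qquad w_x\ge e^{-\la},\qquad\#S_k(x)\ge u^{k-1}e^{\g u-3\la}.
\]

\begin{lemma}[Linking hubs]\label{lem:step}
For every $k\ge1$ there is $\la_k\ge1$ such that the following holds. Let
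\[
\la_k\le\la\le\frac{\g u}8,\qquad u\le u'\le au+\frac{(k-1)\log u-7\delta\la}{\delta\bg}.
\]
With probability at least $1-Ce^{-c\la}$, the vertex $x=\old(u)$ is a $(u,\la)$-hub, $x'=\old(u')$ is a $(u',\la)$-hub, and they are within $k+1$ hops in the graph built from the vertices in $\{|z|^d\le2^de^{u'+\la}\}$. If $u'\ge u+3\la$, the same holds when $x$ is a retained vertex added at the origin with height in $[u,u+1]$.
\end{lemma}

\begin{proof}
The height of $\old(u)$ differs from $u$ by more than $\la$ with probability at most $Ce^{-\la}$. Given $\old(u)$, the younger vertices form a Poisson process. So the hub properties follow from Lemmas \ref{lem:lower} and \ref{lem:rich} with $\e=e^{-\la}$, once $e^{-\la_k}\le c_k2^{1-k}$ and $\la_k$ is large.

In both versions of the statement, the hub $x'$ equals $x$ or is older than $x$. In the latter case $S_k(x)$ does not depend on $V_{x',\cdot}$. Apply \eqref{eq:link} to $x'$ and $S_k(x)$ with $v=3^de^{u'+\la}$. The sum there is at least
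\[
c\,u^{k-1}e^{\g u-3\la}\,e^{-\delta\bg u'-3\delta\la}\ge ce^{\la}.\qedhere
\]
\end{proof}

Take $\la=C_2\log u$, with $C_2$ so large that the failure probability is $O(u^{-3})$. There are $O(u)$ choices of $u'$, so the Borel--Cantelli lemma applies. Put $C_*=1+7\delta C_2$, and let $G[u]$ be the graph built from the vertices in $\{|z|^d\le u^{C_*}e^u\}$. We obtain the following statement, which by monotonicity survives the addition of $o$.

\begin{lemma}[The core]\label{lem:core}
Fix $k\ge1$. Almost surely, for all large $u$, the vertex $\old(u)$ is a $(u,C_2\log u)$-hub, and it is within $k+1$ hops of $\old(u')$ in $G[u']$ whenever
\[
u\le u'\le au+\frac{k-C_*}{\delta\bg}\log u .
\]
\end{lemma}

Taking $k>C_*$, we see that one infinite component $\mathcal K$ contains $\old(u)$ for all large $u$. It does not depend on the choice of origin. Indeed, for each integer $R$, the oldest retained vertex within radius $e^{u/d}+R$ lies within radius $e^{u/d}-R$, except with probability $O(Re^{-u/d})$. Hence, almost surely, any change of origin alters $\old(u)$ for only finitely many $u$.

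For $a>1$ and $\varphi<1$, the next lemma follows from the uniqueness theorem in \cite{JM17}. We give a direct mass-transport proof in the spirit of \cite{HP}.

\begin{lemma}[Uniqueness]\label{lem:unique}
Almost surely, $\mathcal K$ is the only infinite component.
\end{lemma}

\begin{proof}
The statement is translation invariant, so it suffices to prove it without the added root. Call a vertex \emph{late} if its height is below $1$, and \emph{early} otherwise. The map $(x,s)\mapsto(e^{-1/d}x,es)$ turns the graph on the early vertices into a copy of $G_\infty$. So this graph has a core $\mathcal K'$, and $\mathcal K'\subset\mathcal K$.

Almost surely, each infinite component of the early graph has a retained late child. Indeed, it contains infinitely many vertices at mutual distance larger than $2$. Independently and with probability bounded below, each such vertex $x$ has a retained late vertex $y$ with $|x-y|\le1$ and $V_{x,y}\le\varphi(1/\g')$.

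Now reveal everything except the marks $V_{x,y}$ with $x\in\mathcal K'$ and $y$ late. This determines the graph induced on the complement of $\mathcal K'$. Let $\mathcal C$ be an infinite component of that graph. By the previous paragraph, it contains a late vertex. So the function
\[
\pi(y)=\one\{y\text{ is late}\}\max_{x\in\mathcal K'}\varphi(|x-y|^d/\g')
\]
does not vanish identically on $\mathcal C$. If $\sum_{y\in\mathcal C}\pi(y)<\infty$, then $\pi$ has finitely many maximisers on $\mathcal C$. Let each vertex of such a component divide a unit mass equally among them. They receive infinite mass. By stationarity, the expected mass received in a unit cube equals the expected mass sent from it, which is finite. So this case has probability zero.

Hence the sum is infinite, and the unrevealed marks almost surely join $\mathcal C$ to $\mathcal K'$. Thus every infinite component of the whole graph meets $\mathcal K'$.
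\end{proof}

Vertices have finitely many children, so every finite path of $G_\infty$ belongs to $G[u]$ for all large $u$. Consequently, if the component of $o$ is infinite, then $o$ is connected to $\old(u)$ in $G[u]$ for all large $u$.

\begin{proof}[Proof of Proposition \ref{prop:giant}]
We have $\theta>0$ because $\mathcal K$ exists. Let $u_n=\lfloor L-(C_*+1)\log L\rfloor$. In the coupling, $G[u_n]$ is a subgraph of $G_n$. By Lemma \ref{lem:core}, $\#S_k(\old(u_n))\ge L^{k-C}n^\g$ with high probability.

Let $x^*$ be the oldest retained vertex of $G_n$. Then $h_{x^*}-L$ is tight, so Lemma \ref{lem:lower} gives $w_{x^*}\ge1/L$ with high probability. Unless $x^*=\old(u_n)$, apply \eqref{eq:link} to $x^*$ and $S_k(\old(u_n))$ with $v=Cn$. The sum is at least $L^{k-C}n^{\g-\delta\bg}$, which diverges for large $k$ because $a\ge1$. So for every large fixed $k$,
\begin{equation}\label{eq:oldest}
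\dist_n(\old(u_n),x^*)\le k+1\quad\text{with high probability.}
\end{equation}
Therefore, with high probability, $Y\in C_n$ if the component of $o$ is infinite. If that component is finite, then by Lemma \ref{lem:local} it agrees with the component of $Y$ and misses $x^*$, with high probability.

The same applies to $Y'$. Hence $\P(Y\in C_n)\to\theta$ and $\P(Y,Y'\in C_n)\to\theta^2$. By Chebyshev's inequality, the proportion of vertices in $C_n$ tends to $\theta$.
\end{proof}

\subsection{Proof of Propositions \ref{prop:growth} and \ref{prop:sandwich}}\label{sec:growth}
For the rest of Section \ref{sec:ultra}, let $a>1$ and $q=1$, and use hubs with $k=1$. Iterating Lemma \ref{lem:core}, and using $\sum_{i\ge0}a^{-i}\log(a^iu)\le C\log u$, we find that almost surely, for all large $u$ and all $r$,
\begin{equation}\label{eq:ladder}
\old(u)\text{ and }\old(u')\text{ are within $2r$ hops in }G[u']\quad\text{if }u\le u'\le a^r(u-C\log u).
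\end{equation}
Define
\[
U_j(x)=\max\{u\ge0:\ \dist_\infty(x,\old(u))\le j\},\qquad\chi(x)=\liminf_{r\to\infty}a^{-r}U_{2r}(x),
\]
with $\max\emptyset=0$. The quantity $\chi(x)$ does not depend on the choice of origin, and it cannot increase when finitely many other vertices are deleted. Since $h_{\old(u)}/u\to1$, we have $\liminf_ra^{-r}M_{2r}(x)\ge\chi(x)$.

\begin{lemma}\label{lem:chi}
For all $x$ and $\la>0$, we have $\P_x(\chi(x)<h_x-\la)\le Ce^{-c\la}$.
\end{lemma}

\begin{proof}
We may assume that $x$ is at the origin, that $\la$ is large, and that $\la\le h_x$. For a small constant $\e_0$, put
\[
\la^{(r)}=\e_0\la a^{r/2},\qquad u_0=\lfloor h_x\rfloor,\qquad u_{r+1}=\lfloor au_r-7\la^{(r)}/\bg\rfloor .
\]
Then $a^{-r}u_r\ge h_x-\la/2$. Consequently $\la^{(r)}\le2\e_0u_r$ and $u_{r+1}\ge u_r+3\la^{(r)}$. By Lemma \ref{lem:step}, consecutive members of $x,\old(u_1),\old(u_2),\dots$ are within two hops, except with probability $\sum_rCe^{-c\la^{(r)}}\le Ce^{-c'\la}$.
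\end{proof}

We next bound the growth from above. Let $n\le\infty$, root the graph at one added vertex with uniform birth time, and let $0\le m_0\le m_1\le\cdots$. Consider geodesics $(x_0,\dots,x_j)$ from the root such that $h_{x_i}\le m_i$ for $i<j$, the last vertex is the highest, and $h_{x_j}>\la$. The probability that one exists is at most
\begin{equation}\label{eq:up}
\big(C(1+m_j)\big)^j\exp\Big(\bg\Big[(a-1)\sum_{1\le r\le j/2}m_{j-2r}-\la\Big]\Big).
\end{equation}
To see this, start from \eqref{eq:one}, where the factors $A_{k_l}$ produce the exponent $\bg(a-1)\sum_l\lfloor k_l/2\rfloor u_{l-1}$. Pack $\lfloor k_l/2\rfloor$ non-overlapping intervals of length two into $[i_{l-1},i_l]$, and \emph{charge} each of them $u_{l-1}$. The $r$th interval from the right lies in a piece with $i_{l-1}\le j-2r$, so its charge is at most $m_{j-2r}$. Integrating the last height gives $Ce^{-\bg\la}$, and $\E e^{\bg u_0}<\infty$. The remaining integrals, the polynomial factors and the at most $2^j$ choices of indices make up the prefactor.

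\begin{lemma}[Persistence]\label{lem:persist}
Almost surely, $\sup_ja^{-j/2}M_j(o)<\infty$. Moreover, let $\zeta$ be a scale, $b\ge0$ and $\e>0$. Then, for the root and uniformly in $n\le\infty$,
\[
\lim_{K\to\infty}\P\big(M_i\le\zeta_i+b\text{ for all }i\le K,\ M_j>(1+\e)\zeta_j+b\text{ for some }j\big)=0 .
\]
\end{lemma}

\begin{proof}
Take $m_j=(1+\e-\e a^{-j/4})\zeta_j+b$. Since $(a-1)\sum_{r\ge1}\zeta_{j-2r}=\zeta_j$, the bound \eqref{eq:up} with $\la=m_j$ shows that $j\ge1$ is the first index with $M_j>m_j$ with probability at most
\[
\big(C(1+m_j)\big)^j\exp\big(Cbj-c\e\zeta_0a^{j/4}\big).
\]
This is summable, which proves the second claim. For the first, take $b=0$, $\e=1$ and $\zeta_j=\zeta_0a^{j/2}$. As $\zeta_0\to\infty$, both the sum over $j\ge1$ and $\P(M_0>m_0)$ tend to zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:growth}]
Put $\xi_i=\limsup_ra^{-r}M_{2r+i}(o)$, which is finite by Lemma \ref{lem:persist}. If the component of $o$ is finite, then $\xi=0$. Otherwise, Lemma \ref{lem:unique} and \eqref{eq:ladder} show that $\xi$ is a scale. In this case it suffices to prove that
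\begin{equation}\label{eq:U}
\liminf_{j\to\infty}U_j(o)/\xi_j\ge1 .
\end{equation}

Fix a small $\e>0$, a scale $\zeta$ and $b\ge0$. Let $E_j$ be the event that some geodesic counted in \eqref{eq:up}, with $m_i=\zeta_i+b$ and $\la=(1-\e^2)\zeta_j$, ends in a vertex $x$ with $\chi(x)<h_x-\e\zeta_j$. This inequality survives the deletion of the other vertices of the geodesic. So we may apply Lemma \ref{lem:contract} with $B$ the event that it holds in the graph built from $x$ and the Poisson points. By Lemma \ref{lem:chi}, the bound \eqref{eq:up} gains a factor $Ce^{-c\vartheta\e\zeta_j}$, and
\[
\P(E_j)\le\exp\big(O(j^2)+\bg\e^2\zeta_j-c\vartheta\e\zeta_j\big).
\]
For small $\e$ this is summable. Almost surely, only finitely many $E_j$ occur, simultaneously for all integers $b$ and all scales with rational $\zeta_0,\zeta_1$.

Choose such $\zeta$ and $b$ with $(1-\e^2)\zeta_i<\xi_i<\zeta_i$ and $M_i(o)\le\zeta_i+b$ for all $i\ge0$. There are infinitely many $j$ of each parity with $M_j(o)>(1-\e^2)\zeta_j$. The vertex $x$ attaining $M_j(o)$ is at a distance $j'\le j$ from $o$, and $j'\to\infty$ as $j\to\infty$. Since $E_{j'}$ eventually fails, $\chi(x)\ge(1-2\e)\zeta_j$. For such $j$,
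\[
\liminf_{r\to\infty}\frac{U_{j+2r}(o)}{\xi_{j+2r}}\ge\frac{\chi(x)}{\xi_j}\ge1-2\e .
\]
Letting $\e\to0$ proves \eqref{eq:U}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sandwich}]
We may assume that $\e$ is small.

\emph{Upper bound.} Apply \eqref{eq:U} at one large index of each parity, and continue from there by \eqref{eq:ladder}. This shows, for every $\e'>0$, that almost surely on $\{\xi>0\}$ and for all large $u$,
\begin{equation}\label{eq:reach}
o\text{ and }\old(u)\text{ are within $j$ hops in }G[u]\quad\text{whenever }u\le(1-\e')\xi_j .
\end{equation}
Let $i,j$ attain $D_{\xi,\xi'}((1+\e)L)$, and assume by symmetry that $\xi_i\le\xi'_j$. Put $\alpha=\xi_i$ and $\alpha'=\xi'_{j-2}\wedge\xi_i$. Then $\alpha/a\le\alpha'\le\alpha$, and
\[
\Gamma:=\Gamma(\xi_i,\xi'_j)=\g\alpha+\bg a\alpha'>(1+\e)L .
\]
Define $u=\lfloor(1-\e^2)L\alpha/\Gamma\rfloor$ and $u'=\lfloor(1+\e/2)L\alpha'/\Gamma\rfloor$. We have $1/a\le\alpha/\Gamma\le1$ and $1/a\le\alpha'/\Gamma\le1/(\g+\bg a)<1$. Hence, for small $\e$ and large $n$, both $u$ and $u'$ lie in $[L/(2a),(1-\e^2)L]$, and
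\[
\delta\g u+\g u'=\delta(\g u+\bg au')\ge\delta(1+c\e)L .
\]
Let $x=\old(u)$ in the first copy and $x'=\old(u')$ in the second. The graphs $G[u]$ and $G'[u']$ are subgraphs of $G_n$. So \eqref{eq:reach} gives $\dist_n(Y,x)\le i$ and $\dist_n(Y',x')\le j-2$ with high probability.

By Lemma \ref{lem:core}, $x$ and $x'$ are hubs with tolerance $O(\log L)$. The marks between the two balls are independent of both copies. We may thus apply \eqref{eq:link}, with $v=Cn$, to the older hub and the set $S_1$ of the younger one. The sum is at least
\[
n^{-\delta+o(1)}e^{\delta\g(h_x\vee h_{x'})+\g(h_x\wedge h_{x'})}\ge n^{-\delta+o(1)}e^{\delta\g u+\g u'}\to\infty .
\]
Hence $\dist_n(x,x')\le2$ and $\dist_n(Y,Y')\le i+j$ with high probability.

\emph{Lower bound.} Fix scales $\zeta,\zeta'$ and $b\ge0$. We claim that
\begin{equation}\label{eq:det}
\P\big(M_i(Y)\le\zeta_i+b,\ M_i(Y')\le\zeta'_i+b\text{ for all }i,\ \ \dist_n(Y,Y')<D_{\zeta,\zeta'}((1-\e)L)\big)\to0 .
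\end{equation}
Consider a geodesic of length $k<D_{\zeta,\zeta'}((1-\e)L)=O(\log L)$ that obeys these height bounds. Its heights are at most $L^{O(1)}$. So in \eqref{eq:two}, the ranges of integration, the polynomial factors and the choices of $k$ and the indices together contribute $n^{o(1)}$.

Let the highest vertex have index $i$, and put $j=k-i$. Pack intervals as in the proof of \eqref{eq:up}, on both sides of $i$. No charge exceeds the top height, which is at most $\zeta_i\wedge\zeta'_j+b$. Hence the total exponent in \eqref{eq:two} is at most $\Phi(\zeta_i,\zeta'_j)+O(k)$, where
\[
\Phi(x,y)=(2\g-1)(x\wedge y)+\bg(a-1)\sum_{r\ge1}\big(\min\{a^{-r}x,y\}+\min\{a^{-r}y,x\}\big).
\]
If $1/a\le y/x\le a$, then $\Phi(x,y)=(2\g-1)(x\wedge y)+\bg(x+y)=\Gamma(x,y)$. If $y>ax$, then $\Phi(x,y)\le\Phi(ax,y/a)$. Indeed, $2\g>1$, the minimum of the two arguments does not decrease, the summand $\min\{y/a,x\}$ moves from the second series to the first, and no other summand decreases. The case $x>ay$ is symmetric.

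This substitution changes $(i,j)$ to $(i\pm2,j\mp2)$. Repeating it, we reach $i',j'\in\Z$ with $i'+j'=k$ and
\[
\Phi(\zeta_i,\zeta'_j)\le\Gamma(\zeta_{i'},\zeta'_{j'})\le(1-\e)L .
\]
So the probability in \eqref{eq:det} is at most $n^{-\e+o(1)}$.

It remains to pass to random scales. We can choose finitely many pairs $(\zeta,\zeta')$ and one $b$ with the following property. On $\{\xi,\xi'>0\}$, outside an event of arbitrarily small probability, one of the pairs satisfies $\xi_i<\zeta_i<(1+\e)\xi_i$ and $M_i(o)\le\zeta_i+b$ for all $i\ge0$, and likewise with primes. By Lemma \ref{lem:local}, the bounds for $i\le K$ transfer to $Y$ and $Y'$. For large $K$, Lemma \ref{lem:persist} extends them to all $i$, with $(1+\e)\zeta$ and $(1+\e)\zeta'$ in place of $\zeta$ and $\zeta'$, again with arbitrarily small error. Now \eqref{eq:det} and the monotonicity and homogeneity of $\Gamma$ give
\[
\dist_n(Y,Y')\ge D_{\xi,\xi'}\big((1-\e)(1+\e)^{-2}L\big)
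\]
with high probability. Since $\e$ is arbitrary, this proves the lower bound.
\end{proof}

\subsection{Proof of Proposition \ref{prop:atoms}}\label{sec:atoms}
Suppose that $\xi_i$ has an atom in $(0,\infty)$. Since $\xi_{i-2}<\xi_i$ on this atom, we may assume, after replacing $i$ by $i-1$ if necessary, that $\xi_{i-1}<\xi_i$ on a part of it with positive probability. Then there are $\sigma\in(0,1-1/a)$ and a scale $\zeta$ with $\zeta_{i-1}=(1-\sigma)\zeta_i$ such that
\[
E=\{\xi_i=\zeta_i,\ \xi_{i-1}<\zeta_{i-1}\}
\]
has positive probability.

We let $k\to\infty$ along $k\equiv i\bmod2$, and put $u=\zeta_k$ and $\beta=(1+a)/2$. Define
\[
S=\{z\ne o:\ \dist_\infty(o,z)\le k+1,\ |z|^d\le e^{\beta u},\ h_z\le\beta u\},\qquad\Lambda=\sum_{z\in S}e^{\delta\bg h_z}.
\]
The variable $\Lambda$ measures how easily the neighbourhood of $o$ attaches to a remote hub. If it is large, one extra vertex pushes $\xi_i$ above $\zeta_i$. If it is small, $\xi_i$ is unlikely to reach $\zeta_i$. The next two lemmas make this precise. Together they give $\P(E)=0$, which proves the proposition.

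\begin{lemma}
For every $\omega>0$, we have $\lim_k\P(E,\ \Lambda>e^{\g(u-2\omega)})=0$.
\end{lemma}

\begin{proof}
For $T>0$, the window $H=\{y:\ |y|^d\le e^{au-T},\ au+T\le h_y\le au+T+1\}$ has an intensity $\mu>0$ that does not depend on $k$. Insert an independent point $y$, drawn from the normalised intensity on $H$. We compute $S$ and $\Lambda$ before the insertion.

The new configuration has density $\#(X\cap H)/\mu$ with respect to the original law, and this density is bounded in $L^2$ uniformly in $k$. We can approximate $E$ arbitrarily well by events that involve only $o$ and the vertices of bounded height. For large $k$ the insertion does not affect such events. Hence, by the Cauchy--Schwarz inequality, the probability that $E$ holds before the insertion and fails after it tends to zero.

Now suppose that $\Lambda>e^{\g(u-2\omega)}$, and apply \eqref{eq:link} to $y$ and $S$ with $\e=e^{-T}$ and $v=2^de^{au-T}$. For large $k$ all summands are below one, and their sum is at least $ce^{\delta\g T-\g u}\Lambda\ge ce^{\delta\g T-2\g\omega}$. Combining this with Lemmas \ref{lem:lower} and \ref{lem:chi}, we find that $y$ has a child in $S$ and $\chi(y)>au$, except with probability
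\[
Ce^{-cT}+\exp(-ce^{\delta\g T-2\g\omega}).
\]
In that case $\xi_{k+2}\ge\chi(y)>\zeta_{k+2}$ after the insertion, so $E$ fails. Let first $k\to\infty$ and then $T\to\infty$.
\end{proof}

\begin{lemma}
We have $\lim_{\omega\to\infty}\limsup_k\P(E,\ \Lambda\le e^{\g(u-2\omega)})=0$.
\end{lemma}

\begin{proof}
Fix a small $\e_1>0$ and a much smaller $\e>0$, both depending only on $\sigma$ and the model. Let $\omega\ge1$ and $b\ge0$, and put $\omega_r=\omega(a^r+a^{r/2})$. Since $a^{-r}\omega_r$ decreases, every $R\ge1$ satisfies
\begin{equation}\label{eq:omega}
a\omega_0+(a-1)\sum_{r=1}^{R-1}\omega_r-\omega_R\ge a\omega_{R-1}-\omega_R=(\sqrt a-1)\,\omega a^{R/2}.
\end{equation}
We use the thresholds
\[
m_j=(1+\e)\zeta_j+b\quad(j\le k),\qquad m_{k+2r-1}=(1-\sigma)a^ru,\quad m_{k+2r}=a^ru-\omega_r\quad(r\ge1),
\]
which are non-decreasing for large $k$.

On $E$ we have $M_j(o)>m_j$ for some $j$, because $a^{-r}m_{k+2r}\to u-\omega<\xi_k$. Outside an event whose probability vanishes as $k\to\infty$ and then $b\to\infty$, the first such index is $J=k+2R$ with $R\ge1$. There is then a geodesic $(x_0,\dots,x_J)$ from $o$ with $h_{x_j}\le m_j$ for $j<J$ and $h_{x_J}>m_J$. Call such a geodesic \emph{regular} if
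\begin{enumerate}
\item its skeleton indices in $[k,J]$ are exactly $k,k+2,\dots,J$;
\item $h_{x_k}\ge(1-\e_1)u$ and $h_{x_{k+2}}\ge(1-\e_1)au$;
\item $|x_k|^d\le e^{(1+\e_1)u}$.
\end{enumerate}

\emph{Irregular geodesics.} For fixed $b$ and $\omega$, the bound \eqref{eq:up} with $\la=m_J$ is, by \eqref{eq:omega}, at most
\[
\exp\big(O(J^2)+\bg a\e u-ca^{R/2}\big).
\]
We show that each kind of irregularity improves this bound.

If (1) fails, then for some $r\le R+1$ the $r$th interval from the right is missing or lies in a piece that starts before $J-2r$. Its charge drops from $m_{J-2r}$ to at most $m_{J-2r-1}$, hence by at least $\sigma u/2$. If (1) holds and (2) fails, one charge drops by at least $\e_1u/2$.

If (1) holds and (3) fails, some skeleton step before index $k$ covers a distance whose $d$th power exceeds $k^{-d}e^{(1+\e_1)u}$. Since $1+(a-1)\ell\le a^\ell$ for integers $\ell\ge0$, this step satisfies
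\[
A_{k_l}(u_{l-1})e^{\g u_l+\bg u_{l-1}}\le e^{(1+\e)u+O(k^2)}.
\]
By \eqref{eq:int}, its spatial integral gains a factor $e^{-(\delta-1)(\e_1-\e)u+O(k^2)}$.

For sufficiently small $\e$, each of these gains outweighs the term $\bg a\e u$. So an irregular geodesic exists with probability at most $\sum_{R\ge1}\exp(O(k^2+R^2)-cu-ca^{R/2})$. This tends to zero, because $u$ grows exponentially in $k$.

\emph{Regular geodesics.} For an added point $y$, let $Z_y^+$ be its in-degree process started from $1$ and fed by the Poisson points only. Under $\P_{o,y}$ we define $B_y=B_y^1\cup B_y^2$ as follows, where $S$, $\Lambda$ and children refer to the graph built without $y$.
\begin{itemize}
\item $B_y^1$ is the event that $\Lambda\le e^{\g(u-2\omega)}$ and some $z\in S$ is counted by $Z_y^+$.
\item $B_y^2$ is the event that some Poisson point $x$ with $|x|^d\le e^{(1+\e_1)u}$ and $|h_x-u|\le\e_1u$ has a child $z$ with $|z|^d>e^{\beta u}$ that is counted by $Z_y^+$.
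\end{itemize}
Suppose that $\Lambda\le e^{\g(u-2\omega)}$, take a regular geodesic, and put $y=x_{k+2}$. We claim that $B_y$ holds after deleting any subset of $\{x_{k+3},\dots,x_J\}$. Deletion can only decrease $\Lambda$. The path $x_0,\dots,x_{k+1}$ survives, because the older endpoints of its edges are among $x_0,\dots,x_k$, none of which is adjacent to $y$ or to a deleted vertex. Finally, $y$ loses at most the child $x_{k+3}$, so $Z_y^+$ counts $x_{k+1}$. Thus $z=x_{k+1}$ witnesses $B_y^1$ or, together with $x=x_k$, witnesses $B_y^2$.

Put $v_y=e^{\g h_y+\bg a(u-\omega_0)}$. We next show that, for large $k$ and $h_y\ge(1-\e_1)au$,
\begin{equation}\label{eq:By}
\P_{o,y}(B_y)\le C\big(1\wedge(v_y/|y|^d)^\delta\big),
\end{equation}
with $C$ independent of $b$ and $\omega$. We may assume that $|y|^d\ge v_y$, and $v_y\ge2^de^{\beta u}$ if $\e_1$ is small. The set $S$ does not depend on $V_{y,\cdot}$. Summing \eqref{eq:edge} over $z\in S$ and using Lemma \ref{lem:yule}, we get
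\[
\P_{o,y}(B_y^1)\le C\,\E[W(Z_y^+)^\delta]\,e^{\g(u-2\omega)}\big(e^{\g h_y}/|y|^d\big)^\delta\le C(v_y/|y|^d)^\delta .
\]
By the Mecke formula, \eqref{eq:edge}, the Cauchy--Schwarz inequality and Lemma \ref{lem:yule}, the probability of $B_y^2$ is at most $C\iint p(x,z)p(z,y)\,\d z\,\d x$, integrated over the admissible $x$ and $z$. The inner integral is that of \eqref{eq:conv} for a piece of length two. Without the restriction on $|z|$, it is at most $Ce^{\g h_x}(e^{\g h_y}/|y|^d)^\delta$. In the first of the two regions there, the restriction gains a factor $Ce^{-(\delta-1)(\beta u-h_x)}$ by \eqref{eq:int}. The second region carries the factor $e^{-\g(\delta-1)(h_y-h_x)}$. Both factors are at most $Ce^{-c_0u}$, where $c_0>0$ does not depend on the small parameter $\e_1$. The admissible $x$ have intensity at most $Ce^{2\e_1u}$. Hence
\[
\P_{o,y}(B_y^2)\le Ce^{(3\e_1-c_0)u+2\g\omega}(v_y/|y|^d)^\delta,
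\]
and \eqref{eq:By} follows if $3\e_1<c_0$.

Now apply Lemma \ref{lem:contract} to $o,x_{k+2},x_{k+4},\dots,x_J$, with piece lengths $*,2,\dots,2$ and the event $B_y$. Since $\vartheta\delta>1$, the integral of $\P_{o,y}(B_y)^\vartheta$ over the position of $y$ is at most $Cv_y$. For the later steps we use the last assertion of Lemma \ref{lem:kernel}. Writing $t_r=h_{x_{k+2r}}$, the probability that $\Lambda\le e^{\g(u-2\omega)}$ and a regular geodesic of length $k+2R$ exists is at most
\[
C^R\int e^{\bg(a(u-\omega_0)-t_1)}\prod_{r=1}^{R-1}e^{\bg(at_r-t_{r+1})}\,\d t_1\cdots\d t_R .
\]
The integral runs over $t_r\le a^ru-\omega_r$ for $r<R$ and $t_R>a^Ru-\omega_R$. After integration the multiples of $u$ cancel, and \eqref{eq:omega} leaves $C^R\exp(-c\omega a^{R/2})$, with constants independent of $k$, $b$ and $\omega$. The sum over $R\ge1$ tends to zero as $\omega\to\infty$. Letting $k$, $b$ and $\omega$ tend to infinity, in this order, completes the proof.
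\end{proof}

\section{Proof of Theorems \ref{thm:crit} and \ref{thm:sub}}\label{sec:crit}

Both lower bounds follow from \eqref{eq:two} with a single truncation. With high probability, all heights in $G_n$ are at most $\ell=L+\log L$. Let $p_k$ be the probability that this holds and $\dist_n(Y,Y')=k$. The sequences in $[0,\ell]^{r+1}$ that first increase and then decrease have volume $2^r\ell^{r+1}/(r+1)!$, and there are at most $2^k$ choices of skeleton indices. Hence
\begin{equation}\label{eq:pk}
p_k\le\frac{C^k}n\,e^{(2\g-1)_+\ell}\max_{k_1+\dots+k_r=k}\ \frac{\ell^{r+1}}{(r+1)!}\prod_{l=1}^rA_{k_l}(\ell).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Robustness and the size of $C_n$ are contained in Proposition \ref{prop:giant}. Note that $\delta\bg=\g>1/2$.

For the lower bound, the product in \eqref{eq:pk} is at most $C^k\ell^{(k-r)/\delta}$. Since $x^{r+1}/(r+1)!\le e^x$ for $x=\ell^{1-1/\delta}$,
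\[
p_k\le\frac{C^k}n\,e^{(2\g-1)\ell}\,\ell^{(k+1)/\delta}\exp(\ell^{1-1/\delta})=n^{-2\bg+o(1)}C^k\ell^{k/\delta}.
\]
For $k\le(2\g-\e)L/\log L$, this is at most $n^{-\e/\delta+o(1)}$. So the sum over these $k$ tends to zero. This remains true conditionally on $Y,Y'\in C_n$, because $\theta>0$.

For the upper bound, fix a large $k>C_*$ and suppose that the component of $o$ is infinite. By Lemma \ref{lem:unique}, a finite path joins $o$ to some $\old(u)$ beyond which Lemma \ref{lem:core} applies. From there, each block of $k+1$ hops raises $u$ by any integer up to $\g^{-1}(k-C_*)\log u$. We thus reach $\old(u_n)$, inside $G[u_n]\subset G_n$, after at most
\[
(1+o(1))\frac{\g}{k-C_*}\,\frac L{\log L}
\]
blocks. By \eqref{eq:oldest}, one more block leads to the oldest vertex with high probability. The same applies to $Y'$. Hence, with high probability on $\{Y,Y'\in C_n\}$,
\[
\dist_n(Y,Y')\le\Big(2\g\,\frac{k+1}{k-C_*}+o(1)\Big)\frac L{\log L}.
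\]
The constant $C_*$ does not depend on $k$, so we may let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
Now the product in \eqref{eq:pk} is at most $C^k$. Put $\e=(1-(2\g-1)_+)/2\in(0,1)$. Since $\ell^{r+1}/(r+1)!\le\e^{-k-1}e^{\e\ell}$, we obtain $p_k\le(C/\e)^{k+1}n^{-\e+o(1)}$. For small $c>0$, the sum over $k\le cL$ tends to zero.
\end{proof}

\section{Extensions and open problems}\label{sec:open}

\subsection{The non-robust regime}
For $a<1$ we prove only a lower bound. It carries over to uniform vertices of any component of linear size. We expect the order $\log n$ to be correct in the interior of the supercritical phase. By scaling, the vertices above any given height then percolate on their own, and a path should be able to climb these nested clusters at a bounded average cost per unit of height. A proof would need quantitative control of the supercritical clusters, which our arguments do not provide.

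\subsection{More general attachment rules and profiles}
We have used that $f$ is affine and that $\varphi$ is comparable to a power. The robustness results of \cite{JM17,GM} allow asymptotically linear rules and regularly varying profiles. On the critical line our construction gains powers of a logarithm, which general slowly varying corrections can outweigh. It would be interesting to find a criterion for robustness at $a=1$ in that generality, and to see how such corrections change the constant $2\g$. For non-spatial models the latter question is studied in \cite{DMM17}.

\appendix
\section{Appendix}

Estimates related to the following ones appear in \cite{JM15,JM17,GM}. We include proofs of the forms used above.

\begin{lemma}\label{lem:yule}
Let $\hat Z$ be the birth process on $[s,1]$ that starts from a fixed integer and jumps at rate $f(\hat Z(t))/t$. Every moment of $W(\hat Z)$ is bounded uniformly in $s$. The same holds for the in-degree process of an added vertex in $G_n$, uniformly in $n\le\infty$, if its starting value and the number of added vertices are bounded.
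\end{lemma}

\begin{proof}
In the time $\tau=\log(t/s)$, the process $F=f(\hat Z)$ jumps by $\g$ at rate $F$. Hence $e^{-m\g\tau}\prod_{i=0}^{m-1}(F+i\g)$ is a martingale for every $m\ge1$. So the martingale $e^{-\g\tau}F$ is bounded in every $L^m$, and Doob's inequality gives the first claim.

By \eqref{eq:profile}, Poisson points attach to $x$ at rate at most $f(Z_x(t))/t$. Counting all other added vertices as children from the start, we can dominate $Z_x$ by such a process $\hat Z$.
\end{proof}

\begin{lemma}\label{lem:lower}
For every $\rho>0$ there are $c,C>0$ such that $\P_x(w_x<\e)\le C\e^c$ for all $\e>0$, all $n\le\infty$ and all $x$ with $ns_x\ge\rho$.
\end{lemma}

\begin{proof}
Let $W=W(Z^x)$ and $\tau=\log(t/s_x)$. The process $F=f(Z^x)$ jumps at rate $F\psi_\tau$. Here $1-\psi_\tau\ge0$ is at most the integral of $\varphi(|z|^d)$ over $\{|z|^d>(1\wedge2^{-d}\rho)e^\tau/F\}$. Therefore
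\[
1-\psi_\tau\le1\wedge C(We^{-\bg\tau})^{\delta-1},\qquad\int_0^{h_x}(1-\psi_\tau)\,\d\tau\le C(1+\log W).
\]
Put $\nu=\g'/(2\g)$ and $g(k)=\prod_{i=0}^{k-1}(1-\nu\g/f(i))$, so that $g(k)\ge cf(k)^{-\nu}$. The process $g(Z^x)\exp(\nu\g\int_0^\tau\psi)$ is a non-negative martingale started from $1$. Its supremum $N$ therefore satisfies $\P(N>t)\le1/t$. The bounds above give $w_x^{-\nu}\le CNW^C$, and the claim follows from Lemma \ref{lem:yule}.
\end{proof}

\begin{lemma}\label{lem:local}
Fix $K$. In the coupling of Section \ref{sec:main}, the $K$-neighbourhoods of $Y,Y'$ in $G_n$ agree with those of $o,o'$, including the heights, with high probability.
\end{lemma}

\begin{proof}
By \eqref{eq:edge} and Lemma \ref{lem:yule}, two given points are adjacent with probability at most $Cp(x,y)$. By \eqref{eq:int}, this is integrable over both heights and one position. So $G_\infty$ is locally finite. Moreover, for each $R$, the expected number of edges from the ball of radius $R$ around the root to the complement of the ball of radius $R'$ tends to zero as $R'\to\infty$, uniformly in $n\le\infty$.

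We can thus choose $0=R_0<R_1<\dots<R_{K+1}$ such that, with probability arbitrarily close to one, no edge of either graph leads from the closed ball of radius $R_i$ out of the ball of radius $R_{i+1}$. On this event both $K$-neighbourhoods lie within radius $R_K$, and all children of their vertices lie within radius $R_{K+1}$. For large $n$ the two marked configurations agree there, so these vertices have the same children in both graphs.
\end{proof}

\end{document}
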